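\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{A short proof of the intertwining relation for the $AG_2$ Calogero--Moser--Sutherland system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feigin and Vrabec proved that a differential operator of order three intertwines the Calogero--Moser--Sutherland Hamiltonians of the configuration $AG_2$ and of the root system $G_2$. We give a short elementary proof, valid for every complex value of the parameter. We normalise the adjoint of the intertwiner so that it annihilates an explicit product of hyperbolic sines. The terms of orders one and zero in the intertwining relation then vanish by a Liouville type argument and need not be computed.
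\end{abstract}

\section{Introduction}

Olshanetsky and Perelomov \cite{OP} attached a Calogero--Moser--Sutherland (CMS) system to every root system. Opdam \cite{Op} and Heckman \cite{H} proved quantum integrability of these systems and constructed shift operators, which intertwine Hamiltonians with different multiplicities. Integrable Hamiltonians also arise from other configurations of vectors, which satisfy the locus conditions \cite{CFV, Ch}. One of them is the planar configuration $AG_2$ found by Fairley and Feigin \cite{FF}. Feigin and Vrabec \cite{FV} showed that its Hamiltonian is integrable for all values of the parameter by intertwining it with a $G_2$ Hamiltonian, and they studied the resulting eigenfunctions in \cite{FV2}. For rational potentials, Berest and Chalykh \cite{BC} proved a general existence theorem for intertwiners. In the trigonometric $AG_2$ case the proof in \cite{FV} is the only one known to us.

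We recall the setting. Fix $\omega\in\mathbb C\setminus\{0\}$ and vectors $\beta_1,\beta_3\in\mathbb C^2$ with $\langle\beta_1,\beta_1\rangle=\langle\beta_3,\beta_3\rangle=2\omega^2$ and $\langle\beta_1,\beta_3\rangle=-\omega^2$. Put
\[
\beta_2=\beta_1+\beta_3,\qquad \alpha_1=\beta_2+\beta_3,\qquad \alpha_2=\beta_3-\beta_1,\qquad \alpha_3=\beta_1+\beta_2 .
\]
The vectors $\pm\alpha_i$ and $\pm\beta_i$ form the root system $G_2$. We give them multiplicities $m$ and $3m$, where $m\in\mathbb C$. Adding the vectors $\pm2\beta_i$ with multiplicity $1$ produces $AG_2$. The two Hamiltonians are
\begin{align*}
H_0&=-\Delta+\sum_{i=1}^3\bigg(\frac{m(m+1)\langle\alpha_i,\alpha_i\rangle}{\sinh^2\langle\alpha_i,x\rangle}+\frac{3m(3m+1)\langle\beta_i,\beta_i\rangle}{\sinh^2\langle\beta_i,x\rangle}\bigg),\\
H&=-\Delta+\sum_{i=1}^3\bigg(\frac{m(m+1)\langle\alpha_i,\alpha_i\rangle}{\sinh^2\langle\alpha_i,x\rangle}+\frac{9m(m+1)\langle\beta_i,\beta_i\rangle}{\sinh^2\langle\beta_i,x\rangle}+\frac{8\langle\beta_i,\beta_i\rangle}{\sinh^2\langle2\beta_i,x\rangle}\bigg).
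\end{align*}
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and sums and products without limits run over these three permutations. The derivative along a vector or a vector field $X$ is denoted by $\partial_X$. Our aim is a new proof of the main theorem of \cite{FV}.

\begin{theorem}\label{main}
For every $m\in\mathbb C$ there is a differential operator
\begin{equation}\label{form}
\cD=\partial_{\beta_1}\partial_{\beta_2}\partial_{\beta_3}+\sum f_i\,\partial_{\beta_j}\partial_{\beta_k}+\sum g_i\,\partial_{\beta_i}+h
\end{equation}
with explicit meromorphic coefficients such that $H\cD=\cD H_0$.
\end{theorem}

Integrability of $H$ follows as in \cite{FV}. We write $^*$ for the formal adjoint.

\begin{theorem}
If a differential operator $I$ commutes with $H_0$, then $\cD I\cD^*$ commutes with $H$. Thus $\cD\cD^*$ is a quantum integral of $H$ of order six.
\end{theorem}

This is immediate from $H\cD=\cD H_0$ and the adjoint relation $H_0\cD^*=\cD^*H$.

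The proof in \cite{FV} compares all coefficients of $H\cD$ and $\cD H_0$. It takes more than twenty lemmas, most of which serve the terms of orders one and zero. We compute neither of these terms. We work with $E=\cD^*$ and define its free term by the condition $E\psi=0$, where $\psi$ is an explicit product. This condition and a partial factorisation of $E$ control the poles which $E$ can create. It follows that $H_0E-EH$ annihilates three simple functions. A short calculation shows that this operator has order at most one, and so it must vanish.

The coefficients of the terms of positive order are taken from \cite{FV}, and Proposition~\ref{top} is the adjoint form of the easy part of the calculation there. The use of spaces of Laurent series preserved by a Schr\"odinger operator comes from the theory of trivial monodromy and locus configurations \cite{DG, CFV, Ch, BC}. The condition $E\psi=0$ imitates the fact that Opdam's lowering shift operators annihilate constants \cite{Op, H}. No result of these papers is assumed below.

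Section~\ref{prelim} contains notation and two elementary lemmas. In Section~\ref{operator} we define $E$ and study it near its singular lines, and in Section~\ref{proof} we prove Theorem~\ref{main}. Section~\ref{explicit}, which the proof does not need, shows that our operator is exactly the one in \cite{FV}. We end with two remarks in Section~\ref{remarks}.

\section{Preliminary lemmas}\label{prelim}

Rescaling $x$ multiplies $H$ and $H_0$ by the same constant, so we assume that $\omega=1$. Let $(b_1,b_2,b_3)=(\beta_1,-\beta_2,\beta_3)$, $y_i=\langle b_i,x\rangle$ and $\partial_i=\partial_{b_i}$. Then
\[
\sum y_i=0,\qquad \sum\partial_i=0,\qquad \partial_i(y_i)=2,\qquad \partial_j(y_i)=\partial_k(y_i)=-1 .
\]
Define
\[
v(z)=\frac{6m(m+1)}{\sinh^2z},\qquad u(z)=\frac{6m(3m+1)}{\sinh^2z},
\]
\[
\widetilde u(z)=3v(z)+\frac{16}{\sinh^22z}=\frac{2(3m+1)(3m+2)}{\sinh^2z}-\frac4{\cosh^2z},
\]
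and put $v_i=v(y_j-y_k)$, $u_i=u(y_i)$, $\widetilde u_i=\widetilde u(y_i)$. The potentials of $H_0$ and $H$ are $V_0=\sum(v_i+u_i)$ and $V=\sum(v_i+\widetilde u_i)$. We also need the functions
\[
\gamma_i=\tfrac12(3v_i-\widetilde u_i),\qquad S=\prod\sinh2y_i,\qquad \psi_0=\prod\big(\sinh^3y_i\,\sinh(y_j-y_k)\big)^{-m},\qquad \psi=\frac{\psi_0}{S}.
\]
Any local branch of $\psi_0$ may be used. We call the lines on which $\sinh(y_j-y_k)=0$ or $\sinh2y_i=0$ \emph{mirrors}. A point of a mirror is \emph{generic} if it lies on no other mirror.

\begin{lemma}\label{identities}
If $\sinh2y_1=0$, then $\gamma_2=\gamma_3=-8/\sinh^22y_2$ and $\partial_1(V-\widetilde u_1)=0$. If $\cosh y_1=0$, then also $\partial_1(\psi_0)=0$.
\end{lemma}

\begin{proof}
Since $y_1-y_3=y_2+2y_1$ and $y_1-y_2=y_3+2y_1$, we have $v_l=v(y_l+2y_1)$ for $l=2,3$, and
\begin{equation}\label{logder}
\partial_1(\log\psi_0)=-6m\coth y_1+3m\sum_{l=2,3}\big(\coth y_l-\coth(y_l+2y_1)\big).
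\end{equation}
On the lines in question $2y_1\in\pi\ii\mathbb Z$ is a period of $\coth$ and of $v$. This gives the last claim. It also gives $2\gamma_l=p(y_l)$ and $\partial_1(v_l+\widetilde u_l)=p'(y_l)$ for $l=2,3$, where $p(z)=3v(z)-\widetilde u(z)=-16/\sinh^22z$. The function $p$ is even with period $\pi\ii/2$, and $y_3\equiv-y_2$ modulo this period. Hence $p(y_2)=p(y_3)$ and $p'(y_2)+p'(y_3)=0$. Finally, $\partial_1(v_1)=0$.
\end{proof}

The identity for $V$ is one of the locus conditions for $AG_2$ (cf.\ \cite{FF}).

Let $\cT$ be the algebra generated by the functions $\coth y_i$, $\tanh y_i$ and $\coth(y_j-y_k)$. It is closed under differentiation, and it contains $\coth2y_i$, $1/\sinh2y_i$ and the logarithmic derivatives of $\psi_0$ and $\psi$. By a \emph{ray} we mean the set $\{sx: s>0\}$, where all $y_i(x)$ are real and $x$ lies on no mirror. Elements of $\cT$ have finite limits at infinity along each ray. Let $\cT_0\subset\cT$ be the ideal of elements for which all these limits are zero. It contains $v_i$, $u_i$, $\widetilde u_i$ and all derivatives of elements of $\cT$.

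\begin{lemma}\label{liouville}
If $\varphi\in\cT_0$ is holomorphic at the generic points of all mirrors, then $\varphi=0$.
\end{lemma}

\begin{proof}
The function $\varphi$ is rational in $e^{2y_1},e^{2y_2}$ and has no curve of poles in $(\mathbb C\setminus\{0\})^2$, so it is a Laurent polynomial. On a generic real line through the origin its monomials become exponentials with distinct real exponents. A combination of these which tends to zero at both ends of the line is trivial.
\end{proof}

\section{The intertwining operator}\label{operator}

The function $F(z)=2(3m+1)\coth z+2\tanh z$ satisfies the Riccati equations
\begin{equation}\label{riccati}
\tfrac12F^2+F'=u+c,\qquad \tfrac12F^2-F'=\widetilde u+c,\qquad c=2(3m+2)^2 .
\end{equation}
Write $F_i=F(y_i)$, $F_i'=F'(y_i)$, and so on. We define
\begin{equation}\label{E}
E_+=\partial_1\partial_2\partial_3+\sum F_i\,\partial_j\partial_k+\sum(F_jF_k+\gamma_i)\,\partial_i,\qquad E=E_+-\frac{E_+(\psi)}{\psi},\qquad \cD=E^*.
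\end{equation}
Then $E\psi=0$, and the coefficients of $E$ lie in $\cT$. Since $(\partial_1\partial_2\partial_3)^*=\partial_{\beta_1}\partial_{\beta_2}\partial_{\beta_3}$, the operator $\cD$ has the form \eqref{form}.

We first factorise $E$ up to terms of order one. Put $w_i=\gamma_i-F_i'=\frac12(3v_i-u_i)$ and
\[
K=\partial_2\partial_3+w_1+F_2\partial_3+F_3\partial_2+F_2F_3,\qquad B=\partial_1+F_1,\qquad Y=\gamma_2\partial_2+\gamma_3\partial_3 .
\]

\begin{lemma}\label{factor}
The operator $E-KB-Y$ has order zero. For any function $q$ we have
\begin{equation}\label{key}
E(\psi q)=KB(\psi q)-q\,KB(\psi)+\psi\,Y(q).
\end{equation}
\end{lemma}

\begin{proof}
Up to terms of order zero, $[K,F_1]$ equals $-F_1'(\partial_2+\partial_3)=F_1'\partial_1$, so $KB$ equals $K\partial_1+F_1K+F_1'\partial_1$. Comparison with \eqref{E} gives the first claim. Hence $[E,q]=[KB,q]+Y(q)$. Apply this to $\psi$ and use $E\psi=0$.
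\end{proof}

Now we work near a generic point of a mirror. The operators $H$, $H_0$, $E$ and the functions $\psi_0$, $\psi$ are invariant under cyclic permutations of indices. So it is enough to consider the three types of mirrors in the table below. We use the coordinates $\xi=y_1$ and $\zeta=y_2-y_3$, in which
\[
\partial_1=2\partial_\xi,\qquad \Delta=2\partial_\xi^2+6\partial_\zeta^2,\qquad Y=-(\gamma_2+\gamma_3)\partial_\xi+3(\gamma_2-\gamma_3)\partial_\zeta,
\]
\begin{equation}\label{separated}
\partial_2\partial_3+w_1=\Big(\partial_\xi^2-\frac{3m(3m+1)}{\sinh^2\xi}\Big)-9\Big(\partial_\zeta^2-\frac{m(m+1)}{\sinh^2\zeta}\Big).
\end{equation}
One of the coordinates $\xi,\zeta$ is constant on the mirror. Let $t$ be this coordinate minus the constant, and let $\tau$ be the other coordinate. The words even and odd refer to the reflection $t\mapsto-t$. Let $\cO$ be the algebra of holomorphic germs at the chosen point and $\cO^+$ its even part. We define an algebra $\cA$ and two $\cA$-modules $U$, $U_0$ as follows.
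\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{type}&\text{mirror}&\cA&U&U_0\\ \hline
\text{I}&\sinh\zeta=0&\cO^+&t^{-m}\cA&t^{-m}\cO^+\\
\text{II}&\sinh\xi=0&\cO^+&t^{-3m-1}\cA&t^{-3m}\cO^+\\
\text{III}&\cosh\xi=0&\{q\in\cO:\ \partial_t(q)|_{t=0}=0\}&t^{-1}\cA&\cO
\end{array}
\]
Modulo $\pi\ii$, the reflection sends $(y_1,y_2,y_3)$ to $(y_1,y_3,y_2)$ in type I and to $(-y_1,-y_3,-y_2)$ in type II. So in these two types it preserves $H$, $H_0$ and $K$, and it interchanges $\gamma_2$ and $\gamma_3$.

Our test functions will be $\psi$, $\psi q_1$ and $\psi q_2$, where $q_1=\prod\cosh2y_i$ and $q_2=\prod\cosh^2y_i$.

\begin{lemma}\label{test}
In each type $U=\psi\cA$, $U_0\subset\psi_0\cO$ and $q_1,q_2\in\cA$.
\end{lemma}

\begin{proof}
We have $S=\frac12\sinh2\xi\,(\cosh2\xi-\cosh2\zeta)$ and
\begin{equation}\label{q}
q_1=\tfrac12\cosh2\xi\,(\cosh2\xi+\cosh2\zeta),\qquad q_2=\tfrac14\cosh^2\xi\,(\cosh\xi+\cosh\zeta)^2 .
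\end{equation}
So $q_1$ is always even, while $q_2$ is even in types I, II and divisible by $t^2$ in type III. Also $S$ in type~I, and $S/t$ in types II, III, is an invertible even germ. In types I and II the reflection permutes the hyperbolic sines in $\psi_0$ up to sign. Hence $\psi_0$ is an invertible even germ times $t^{-m}$ or $t^{-3m}$, respectively. In type III it is an invertible element of $\cA$ by Lemma~\ref{identities}.
\end{proof}

\begin{lemma}\label{local}
In each type $HU\subset U$, $H_0U_0\subset U_0$ and $EU\subset U_0$.
\end{lemma}

\begin{proof}
The operator $T_\nu=\partial_t^2-\nu(\nu+1)t^{-2}$ satisfies
\[
T_\nu(t^{n-\nu})=n(n-2\nu-1)\,t^{n-2-\nu}.
\]
The coefficient vanishes for $n=0$, so $T_\nu$ preserves $t^{-\nu}\cO^+$. For $\nu=1$ it also vanishes for $n=3$, so $T_1$ preserves the space $U$ of type III.

In types I and II each of $H$, $H_0$, $K$ is a linear combination of $T_\nu$, $\partial_\tau^2$ and an even holomorphic operator of order at most one; for $K$ see \eqref{separated}. Here $\nu=m$ in type I. In type II we have $\nu=3m+1$ for $H$, and $\nu=3m$ for $H_0$ and $K$. The last summand is an $\cO^+$-linear combination of $1$, $t\partial_t$ and $\partial_\tau$, so all three summands preserve $t^{-\nu}\cO^+$. In type III the operators $H_0$ and $K$ are holomorphic, while $H=-2T_1-6\partial_\tau^2+(V-4t^{-2})$. Here $V-4t^{-2}\in\cA$, by Lemma~\ref{identities} and since $\widetilde u_1-4t^{-2}\in\cO^+$. Thus in all types $H$ preserves $U$, and $H_0$ and $K$ preserve $U_0$.

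By \eqref{key} and $U=\psi\cA$, it remains to check that $BU\subset U_0$ and $\psi\,Y(\cA)\subset U_0$.

In type I we have $U=U_0$, $B=2\partial_\tau+F(\tau)$, and $Y$ is even and holomorphic. Both inclusions follow. In types II and III we have $U=t^{-\nu}\cA$ with $\nu=3m+1$ and $\nu=1$, respectively. The function $\rho=F_1-2\nu/t$ is odd and holomorphic, and
\[
B(t^{-\nu}q)=t^{-\nu}\big(2\partial_t(q)+\rho q\big).
\]
Let $q\in\cA$. In type II both $2\partial_t(q)+\rho q$ and $Y(q)$ are odd, so they lie in $t\cO^+$. In type III they lie in $t\cO$, because $\partial_t(q)$, $\rho$ and, by Lemma~\ref{identities}, $\gamma_2-\gamma_3$ vanish at $t=0$. This gives both inclusions.
\end{proof}

\section{Proof of the intertwining relation}\label{proof}

The operators $H$ and $H_0$ are formally self-adjoint. So Theorem~\ref{main} follows once we show that
\begin{equation}\label{R}
R=H_0E-EH=-[\Delta,E]+(V_0-V)E-[E,V]
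\end{equation}
vanishes. The right-hand side shows that $R$ has order at most three and coefficients in $\cT_0$.

\begin{proposition}\label{top}
The operator $R$ has order at most one.
\end{proposition}

\begin{proof}
We use $[\Delta,a]=2\partial_{\nabla a}+\Delta(a)$ for a function $a$, together with $\partial_{\nabla F_i}=F_i'\partial_i$ and $\Delta(F_i)=2F_i''$. By \eqref{riccati}, $V_0-V=2\sum F_i'$, so the third order terms in \eqref{R} cancel. The second order terms are
\begin{equation}\label{second}
\sum\big({-2F_i''}+2F_i(F_1'+F_2'+F_3')-\partial_i(V)\big)\partial_j\partial_k-2\sum\partial_{\nabla(F_jF_k+\gamma_i)}\partial_i .
\end{equation}
Put $V_i=v_i+\widetilde u_i$ for $i=1,2,3$. Then
\begin{align*}
\partial_{\nabla(F_jF_k)}&=F_j'F_k\partial_j+F_jF_k'\partial_k,\\
-2\partial_{\nabla\gamma_i}&=-3v'(y_j-y_k)(\partial_j-\partial_k)-\widetilde u'(y_i)(\partial_j+\partial_k)=\partial_k(V_i)\partial_j+\partial_j(V_i)\partial_k .
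\end{align*}
So the last term of \eqref{second} contributes $-2F_i(F_j'+F_k')+\partial_i(V_j+V_k)$ to the coefficient of $\partial_j\partial_k$. The whole coefficient is therefore
\[
-2F_i''+2F_iF_i'-\partial_i(V_i)=2\big(\tfrac12F^2-F'-\widetilde u\big)'(y_i),
\]
which is zero by \eqref{riccati}.
\end{proof}

\begin{proposition}
The operator $R$ is zero.
\end{proposition}

\begin{proof}
Let $q$ be one of $1$, $q_1$, $q_2$, and put $\varphi=\psi_0^{-1}R(\psi q)$. By Lemmas~\ref{test} and~\ref{local} and cyclic symmetry, $\varphi$ is holomorphic at the generic points of all mirrors. On the other hand, $\varphi$ is the result of applying the operator $\psi_0^{-1}R\,\psi_0$, whose coefficients lie in $\cT_0$, to the function $q/S$. This function is one of
\[
\prod\frac1{\sinh2y_i},\qquad \prod\coth2y_i,\qquad \frac18\prod\coth y_i,
\]
so it lies in $\cT$. Hence $\varphi\in\cT_0$, and $\varphi=0$ by Lemma~\ref{liouville}.

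Thus $\psi^{-1}R\,\psi$ annihilates $1$, $q_1$ and $q_2$. By Proposition~\ref{top} it is a vector field which annihilates $q_1$ and $q_2$. The Jacobian of these two functions is not identically zero. Indeed, by \eqref{q}, at a general point with $\cosh2\xi=0$ we have $\partial_\zeta(q_1)=0$, while $\partial_\xi(q_1)\ne0$ and $\partial_\zeta(q_2)\ne0$. So the vector field vanishes.
\end{proof}

This proves Theorem~\ref{main}. No restriction on $m\in\mathbb C$ was needed.

\section{Closed form of the coefficients}\label{explicit}

Formula \eqref{E} already gives $\cD$ explicitly. Here we bring it to the form stated in \cite{FV}.

\begin{proposition}
We have $\cD=-\partial_1\partial_2\partial_3+\sum F_i\,\partial_j\partial_k-\sum(F_jF_k+w_i)\,\partial_i+h$, where
\begin{equation}\label{h}
h=F_1F_2F_3+\sum\big(F_iw_i-\partial_i(w_i)\big)+\frac{24m(3m+1)}{\prod\sinh y_i}+\frac{32(3m+1)}{\prod\sinh2y_i}.
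\end{equation}
\end{proposition}

\begin{proof}
The terms of positive order are read off from \eqref{E}, and $h=E^*(1)$. Put
\[
\eta=h-F_1F_2F_3-\sum\big(F_iw_i-\partial_i(w_i)\big),
\]
and let $\eta_0$ be the sum of the two fractions in \eqref{h}. We apply Lemma~\ref{liouville} to $\eta-\eta_0$.

We have $\eta_0\in\cT_0$, since $1/\prod\sinh y_i=-(\coth y_2+\coth y_3)/\sinh^2y_1$. Modulo $\cT_0$, formula \eqref{E} gives $\eta\equiv-\prod(\partial_i(\log\psi)+F_i)$. By \eqref{logder} and $F(z)=6m\coth z+4\coth2z$,
\[
\partial_1(\log\psi)+F_1=\sum_{l=2,3}\big(3m\coth y_l-3m\coth(y_l+2y_1)+2\coth2y_l\big).
\]
Along a ray on which $y_1$ lies between $y_2$ and $y_3$, the two summands have opposite limits. By cyclic symmetry, $\eta\in\cT_0$.

Next we compare poles. Lemma~\ref{factor} and $E\psi=0$ give $E=KB+Y-Y(\log\psi)-\psi^{-1}KB(\psi)$. The last term is holomorphic in each type, as $KB(\psi)\in U_0\subset\psi\cO$. Since $B^*=F_1-\partial_1$ and $K^*(1)=w_1+F_2F_3+F_2'+F_3'$, we obtain
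\[
\eta\equiv F_1(F_2'+F_3')-Y(\log\psi)\pmod{\cO}.
\]
In type I this is holomorphic, because $Y$ is even, and $\eta_0$ is holomorphic too. In types II and III, with $\nu=3m+1$ and $\nu=1$, the pole of $\eta$ in $t$ is at most simple. By Lemma~\ref{identities} its residue is
\[
2\nu(F_2'+F_3'-\gamma_2)=-2\nu\Big(\frac{6m}{\sinh^2y_2}+\frac{6m}{\sinh^2y_3}+\frac8{\sinh^22y_2}\Big).
\]
On the mirror $\sinh^2y_3$ equals $\sinh^2y_2$ in type II and $-\cosh^2y_2$ in type III. So the residues are
\[
-\frac{24m(3m+1)}{\sinh^2y_2}-\frac{16(3m+1)}{\sinh^22y_2}\qquad\text{and}\qquad-\frac{16(3m+1)}{\sinh^22y_2}.
\]
These are also the residues of $\eta_0$, because $S=-2t\sinh^22y_2+O(t^2)$ in both types and $\prod\sinh y_i=-t\sinh^2y_2+O(t^2)$ in type II. Hence $\eta=\eta_0$.
\end{proof}

After the substitution $y_2=-\langle\beta_2,x\rangle$, $\partial_2=-\partial_{\beta_2}$, this is the operator of \cite[Section 3]{FV} with $\omega=1$.

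\section{Concluding remarks}\label{remarks}

The ratio $1:3$ of the multiplicities of the long and short roots enters the proof of Theorem~\ref{main} only through Lemma~\ref{identities}, and only on the lines $\cosh y_i=0$. These are the singular lines of $H$ on which $H_0$ is regular. On the other mirrors reflection symmetry is enough.

The Hamiltonian $H$ is unchanged by $m\mapsto-1-m$. So the same substitution in $\cD$ gives a second operator of order three, which intertwines $H$ with the $G_2$ Hamiltonian with multiplicities $m$ and $3m+2$.

\begin{thebibliography}{99}

\bibitem{OP} M.\,A. Olshanetsky, A.\,M. Perelomov, \emph{Completely integrable Hamiltonian systems connected with semisimple Lie algebras}, Invent. Math. 37 (1976), 93--108.

\bibitem{Op} E.\,M. Opdam, \emph{Root systems and hypergeometric functions III, IV}, Compositio Math. 67 (1988), 21--49, 191--209.

\bibitem{H} G.\,J. Heckman, \emph{An elementary approach to the hypergeometric shift operators of Opdam}, Invent. Math. 103 (1991), 341--350.

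\bibitem{CFV} O.\,A. Chalykh, M.\,V. Feigin, A.\,P. Veselov, \emph{Multidimensional Baker--Akhiezer functions and Huygens' principle}, Comm. Math. Phys. 206 (1999), 533--566.

\bibitem{Ch} O. Chalykh, \emph{Algebro-geometric Schr\"odinger operators in many dimensions}, Phil. Trans. R. Soc. A 366 (2008), 947--971.

\bibitem{FF} A. Fairley, M. Feigin, work on trigonometric planar locus configurations, as reported in \cite{FV, FV2}.

\bibitem{FV} M. Feigin, M. Vrabec, \emph{Intertwining operator for $AG_2$ Calogero--Moser--Sutherland system}, J. Math. Phys. 60 (2019), 073503; arXiv:1901.02082.

\bibitem{FV2} M. Feigin, M. Vrabec, \emph{Bispectrality of $AG_2$ Calogero--Moser--Sutherland system}, Math. Phys. Anal. Geom. 25 (2022); arXiv:2204.03677.

\bibitem{BC} Yu. Berest, O. Chalykh, \emph{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, Comm. Math. Phys. 400 (2023), 133--178; arXiv:2002.08691.

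\bibitem{DG} J.\,J. Duistermaat, F.\,A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. 103 (1986), 177--240.

\end{thebibliography}

\end{document}
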